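# Homogenization along arbitrary mean flows, with the sharp logarithmic rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We homogenize parabolic equations with smooth locally periodic coefficients and a drift $\varepsilon^{-1}b(x,x/\varepsilon)$, with no assumption on the mean flow. Both differential and convolution type operators are covered. The uniform error at time $t\ge1$ is $O(\sqrt{t/\log(1/\varepsilon)})$, and we prove that this is sharp. For incompressible fields the $L^2$ error is $O(\sqrt\varepsilon)$, and we identify the $\varepsilon$-independent limit without the bounded Jacobian hypothesis of Holding, Hutridurga and Rauch.

## 1. Introduction

### 1.1 The problem

Let $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$. Write $C_b^\infty$ for smooth functions that are bounded together with all their derivatives. We study
$$\partial_tu^\varepsilon=L^\varepsilon u^\varepsilon\quad\text{in }\mathbb R^d,\qquad u^\varepsilon(0)=f,$$
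for two classes of operators.

**(D)** Differential operators
$$L^\varepsilon u=a(x,\tfrac x\varepsilon):\nabla^2u+\big(\varepsilon^{-1}b(x,\tfrac x\varepsilon)+q(x,\tfrac x\varepsilon)\big)\cdot\nabla u .$$
Here $a,b,q\in C_b^\infty(\mathbb R^d\times\mathbb T^d)$, and $a$ is symmetric and uniformly positive definite. This includes operators with principal part in divergence form.

**(J)** Convolution type operators
$$L^\varepsilon u(x)=\varepsilon^{-2}\int\big(u(x+\varepsilon\zeta)-u(x)\big)\,\mu(x,\tfrac x\varepsilon,\zeta)J(\zeta)\,d\zeta .$$
Here $J$ is a probability density with all moments finite, $\mu\in C_b^\infty(\mathbb R^d\times\mathbb T^d\times\mathbb R^d)$, and $\inf\mu>0$. We put $b=\int\zeta\mu J\,d\zeta$ and $q=0$.

To leading order, solutions are transported by a mean field $\varepsilon^{-1}\bar b(x)$. If $\bar b$ is constant, a translation removes this transport. Otherwise one must follow a nonlinear, possibly chaotic flow for a time $1/\varepsilon$, and its derivatives can be as large as $e^{C/\varepsilon}$.

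### 1.2 Previous results

- For purely periodic coefficients, homogenization holds in a frame moving with constant velocity. See Donato–Piatnitski [5] for (D) and Piatnitski–Zhizhina [10] for (J).
- The centred case $\bar b\equiv0$ is classical [3]; see also Jabin–Tzavaras [9].
- Allaire–Orive [1] treat locally periodic coefficients in a localization regime, under a structural hypothesis on a cell eigenvalue.
- For general $\bar b$, laws of large numbers and central limit theorems describe times $t=O(\varepsilon)$. See Spiliopoulos [12] and the references there.

For non-constant $\bar b$ and times of order one, the best result I know is that of Holding, Hutridurga and Rauch [8]. They call the problem "largely open" and present their theorem as a partial answer. They assume that

1. the velocity is incompressible;
2. the Jacobian matrix of the mean flow is bounded uniformly for all times;
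3. along the flow, this matrix and the coefficients belong to an ergodic algebra with mean value.

They obtain weak convergence along the flow, without a rate. Assumption 2 already excludes non-constant shear flows and cellular flows. We remove all three assumptions. In exchange we ask for more smoothness of the coefficients than [8] does.

### 1.3 New results

Define operators on functions $U(x,y)$, $y\in\mathbb T^d$. In case (D),
$$A_0=a:\nabla_y^2+b\cdot\nabla_y,\qquad A_1=2a:\nabla_x\nabla_y+b\cdot\nabla_x+q\cdot\nabla_y,\qquad A_2=a:\nabla_x^2+q\cdot\nabla_x,$$
and $A_j=0$ for $j\ge3$. In case (J),
$$A_0U=\int\big(U(x,y+\zeta)-U(x,y)\big)\mu J\,d\zeta,\qquad A_jU=\frac1{j!}\int(\zeta\cdot\nabla_x)^jU(x,y+\zeta)\,\mu J\,d\zeta\quad(j\ge1).$$

For each $x$, let $\langle\cdot\rangle$ be the average in $y$ with respect to the invariant probability measure of $A_0$. Define $\bar b$, $\chi$ and $\bar q$ by
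$$\bar b=\langle b\rangle,\qquad A_0\chi=\bar b-b,\quad\langle\chi\rangle=0,\qquad \bar q=\langle q+A_1\chi\rangle .$$
With $\chi_\xi=\chi\cdot\xi$, define the symmetric matrix $\Theta(x)$ by
$$\Theta\xi\cdot\xi=\begin{cases}\big\langle a(\xi+\nabla_y\chi_\xi)\cdot(\xi+\nabla_y\chi_\xi)\big\rangle&\text{in case (D)},\\[1mm] \frac12\big\langle\int\big(\zeta\cdot\xi+\chi_\xi(x,y+\zeta)-\chi_\xi(x,y)\big)^2\mu J\,d\zeta\big\rangle&\text{in case (J)}.\end{cases}\tag{1}$$
The effective equation is
$$\partial_t\bar u^\varepsilon=\bar L^\varepsilon\bar u^\varepsilon:=\Theta(x):\nabla^2\bar u^\varepsilon+\big(\varepsilon^{-1}\bar b(x)+\bar q(x)\big)\cdot\nabla\bar u^\varepsilon,\qquad\bar u^\varepsilon(0)=f.\tag{2}$$
It has no microstructure. For purely periodic coefficients it is the usual heat equation in a moving frame.

**Theorem 1.** In cases (D) and (J) there is a constant $C$, depending only on the coefficients, such that for all $\varepsilon\in(0,\frac12]$, $t\ge0$ and bounded uniformly continuous $f$,
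$$\|u^\varepsilon(t)-\bar u^\varepsilon(t)\|_\infty\le C\Big(\sqrt\varepsilon+\sqrt{\frac t{\log(1/\varepsilon)}}\Big)\|f\|_\infty+2\sup_{|x-x'|\le\sqrt\varepsilon}|f(x)-f(x')|.$$

Both the rate and the time horizon $t=o(\log(1/\varepsilon))$ are optimal.

**Theorem 2.** There are coefficients of class (D), with $d=4$, $a=\frac12I$ and $q=0$, a function $f\in C_b^\infty$ and a constant $c>0$, all independent of $\varepsilon$, such that for all small $\varepsilon$,
$$u^\varepsilon(t,0)-\bar u^\varepsilon(t,0)\ge c\sqrt{\frac t{\log(1/\varepsilon)}}\qquad\text{for }1\le t\le\log(1/\varepsilon).$$

Now consider the setting of [8], with smooth coefficients:
$$L^\varepsilon u=\nabla\cdot\big(a(x,\tfrac x\varepsilon)\nabla u\big)+\varepsilon^{-1}v(x,\tfrac x\varepsilon)\cdot\nabla u,\qquad\nabla_x\cdot v=\nabla_y\cdot v=0.\tag{3}$$
Here $\langle\cdot\rangle$ is the Lebesgue average and $\bar b=\langle v\rangle$. Let $\phi_s$ be the flow of $\bar b$, and put
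$$\bar a\xi=\langle a(\xi+\nabla_y\chi_\xi)+v\chi_\xi\rangle,\qquad V_\omega=\{g\in H^1(\mathbb R^d;\mathbb C):\bar b\cdot\nabla g=i\omega g\}\quad(\omega\in\mathbb R).$$
The spaces $V_\omega$ are mutually orthogonal in $L^2$. Let $\Pi_\omega$ be the orthogonal projection onto the $L^2$ closure of $V_\omega$. Let $u_\omega\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);V_\omega)$ be the unique variational solution of
$$\frac d{dt}(u_\omega,g)+(\bar a\nabla u_\omega,\nabla g)=0\quad\text{for all }g\in V_\omega,\qquad u_\omega(0)=\Pi_\omega f.\tag{4}$$
Set $u^0=\sum_\omega u_\omega$. The sum converges because $\|u_\omega(t)\|_{L^2}\le\|\Pi_\omega f\|_{L^2}$.

**Theorem 3.** For the operator (3) and all finite $T,R$, the following hold.

(a) $\sup_{t\le T}\|u^\varepsilon(t)-\bar u^\varepsilon(t)\|_{L^2}\le C_T\sqrt\varepsilon\,\|f\|_{H^1}$.

(b) For $f\in L^2$, $\ u^\varepsilon(t,x)-u^0(t,\phi_{t/\varepsilon}(x))\to0$ strongly in $L^2((0,T)\times\{|x|<R\})$.

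(c) If almost every orbit of $\phi$ is bounded, then also $u^\varepsilon(t,\phi_{-t/\varepsilon}(x))\to u^0(t,x)$ strongly in that space.

Part (b) does not see mass that the flow carries to infinity; part (a) does. Some hypothesis is needed in (c), since in general different subsequences can have different limits along the flow [8, Section 5].

### 1.4 Method

The starting point is the method of Piatnitski and Zhizhina [11] for periodic media that vary on a time scale $\varepsilon^\alpha$, $\alpha<2$. They freeze the slow parameter and solve a finite hierarchy of cell problems. The solvability conditions are absorbed in a non-uniformly moving frame, and the solution is compared with a partially homogenized equation. Seen from a trajectory of the mean flow, a locally periodic medium is to leading order a medium of this kind, with $\alpha=1$.

Such a frame is accurate only for times $t\lesssim\varepsilon\log(1/\varepsilon)$. It must therefore be restarted $N\approx t/(\varepsilon\log(1/\varepsilon))$ times, and two further observations make this possible.

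- The error of one block is $O(\sqrt\varepsilon)$, with a constant that does not depend on the length of the block or on the stretching by the flow.
- That error is proportional to a conditional standard deviation. In a Lindeberg-type replacement, the $N$ errors therefore add up to $\sqrt{\varepsilon N}$ instead of $\sqrt\varepsilon N$.

**Notation.** We write $\delta=\sqrt\varepsilon$ and $\ell=\log(1/\varepsilon)$. We may assume that $\varepsilon$ is small. Sections 2–5 use the fast time $s=t/\varepsilon$ and the generators $\mathcal L=\varepsilon L^\varepsilon$ and $\bar{\mathcal L}=\varepsilon\bar L^\varepsilon$. Their Markov processes are $X_s$ and $Y_s$, and their semigroups are $P_s$ and $Q_s$. We use the norms
$$\|g\|_k=\sum_{j\le k}\delta^j\|\nabla^jg\|_\infty .$$

## 2. The hierarchy of correctors

Let $\mathcal C=C_b^\infty(\mathbb R^d\times\mathbb T^d)$ in case (D), and $\mathcal C=C_b^\infty(\mathbb R^d;C(\mathbb T^d))$ in case (J).

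**Lemma 4.** For each $x$, $A_0$ has a unique invariant probability measure. It dominates $c\,dy$, with $c>0$ independent of $x$. If $\psi\in\mathcal C$, then $\langle\psi\rangle\in C_b^\infty$, and there is a unique $\varphi\in\mathcal C$ with $A_0\varphi=\langle\psi\rangle-\psi$ and $\langle\varphi\rangle=0$.

*Proof.* The kernel of $e^{A_0}$ dominates $c\,dy$, uniformly in $x$. In case (D) this follows from the classical lower bound for the fundamental solution. In case (J) the kernel dominates the periodization of $e^{-\sup\mu}(\inf\mu)^nJ^{*n}/n!$. For large $n$ this is bounded below on $\mathbb T^d$, because $J*J$ is bounded below on some ball.

Doeblin's theorem now gives the invariant measure, and a solution with $\|\varphi\|_\infty\le C\|\psi\|_\infty$.

For regularity, consider the map $(\varphi,k)\mapsto k-A_0\varphi$, where $\int\varphi\,dy=0$ and $k\in\mathbb R$. In case (J) it is an isomorphism onto $C(\mathbb T^d)$. In case (D), Schauder estimates make it an isomorphism from $C^{n+2,1/2}$ data onto $C^{n,1/2}(\mathbb T^d)$, for every $n$. The map is $C_b^\infty$ in $x$ in operator norm, and its inverse is uniformly bounded. Hence the inverse is also $C_b^\infty$ in $x$. Finally, subtract $\langle\varphi\rangle$. ∎

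By Lemma 4 and Jensen's inequality in $y$, the expression (1) is at least $c|\xi|^2$ in case (D) and $c\int(\zeta\cdot\xi)^2J\,d\zeta$ in case (J). So $\Theta$ is uniformly positive definite.

Put $T_0=I$. For $1\le j\le4$ we construct operators
$$T_j=\sum_{1\le|\alpha|\le j}\chi_{j,\alpha}(x,y)\partial_x^\alpha,\qquad M_j=\sum_{1\le|\alpha|\le j}k_{j,\alpha}(x)\partial_x^\alpha,$$
acting on functions of $x$, by the recursion
$$R_j=\sum_{i=1}^jA_iT_{j-i}-\sum_{i=1}^{j-1}T_{j-i}M_i,\qquad M_j=\langle R_j\rangle,\qquad A_0T_j=M_j-R_j,\qquad\langle T_j\rangle=0.\tag{5}$$
Inductively, $R_j$ has order at most $j$, no zero-order term, and coefficients in $\mathcal C$. Lemma 4 therefore solves (5) coefficient by coefficient.

We obtain $T_1=\chi\cdot\nabla$, $M_1=\bar b\cdot\nabla$ and
$$M_2=\langle A_1T_1+A_2\rangle=\Theta:\nabla^2+\bar q\cdot\nabla .$$
To check the last equality, note that the second-order symbol of $M_2$ is, in the two cases,
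$$\big\langle a\xi\cdot\xi+2a\xi\cdot\nabla_y\chi_\xi+(b\cdot\xi)\chi_\xi\big\rangle,\qquad\Big\langle\int\Big(\tfrac12(\zeta\cdot\xi)^2+(\zeta\cdot\xi)\chi_\xi(x,y+\zeta)\Big)\mu J\,d\zeta\Big\rangle .$$
Expanding the identity $\langle A_0(\chi_\xi^2)\rangle=0$ turns these into (1). Thus $\bar{\mathcal L}=M_1+\varepsilon M_2$.

Define
$$\mathcal Tg(x)=\sum_{j=0}^4\varepsilon^j(T_jg)(x,x/\varepsilon),\qquad\mathcal M=\sum_{j=1}^4\varepsilon^{j-1}M_j .$$
Then, pointwise,
$$|\mathcal Tg-g|\le C\varepsilon|\nabla g|+C\delta^2\|g\|_4\le C\delta\|g\|_4.\tag{6}$$

**Lemma 5.** Let $p\ge0$ and $x_*\in\mathbb R^d$. Suppose that $\delta^j|\nabla^jg(x)|\le(1+|x-x_*|/\delta)^p$ for all $x$ and all $j\le8$. Then
$$|\mathcal L\mathcal Tg-\mathcal T\mathcal Mg|(x)\le C_p\,\delta^3(1+|x-x_*|/\delta)^p .$$

*Proof.* In case (D), $\mathcal L[U(x,x/\varepsilon)]=\sum_i\varepsilon^{i-1}(A_iU)(x,x/\varepsilon)$. By (5), the coefficients of $\varepsilon^{j-1}$ in $\mathcal L\mathcal T$ and $\mathcal T\mathcal M$ agree for $j\le4$. The difference is a finite sum of terms
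$$\varepsilon^{j-1}\cdot(\text{bounded function})\cdot\partial^\alpha g,\qquad 1\le|\alpha|\le j,\quad5\le j\le8,\tag{7}$$
and $\varepsilon^{j-1}\delta^{-j}\le\delta^3$.

In case (J), expand $(T_jg)(x+\varepsilon\zeta,y+\zeta)$ in its first argument to order $4-j$. The same cancellation occurs. The Taylor remainders carry the factor $\varepsilon^4$ and at most five derivatives of $g$, evaluated within distance $\varepsilon|\zeta|$ of $x$. At such points the weight is larger by at most the factor $(1+|\zeta|)^p$. Since $J$ has all moments and $\varepsilon^4\delta^{-5}=\delta^3$, the bound follows. ∎

The effective diffusion stays smooth at scale $\delta$ for all times.

**Lemma 6.** For all $s\ge0$ and all $k$, $\|Q_sg\|_k\le C_k\|g\|_k$. For $s\ge1$,
$$\delta|\nabla Q_sg(x)|\le C\big(\operatorname{Var}_xg(Y_s)\big)^{1/2}.\tag{8}$$

*Proof.* We have $dY=(\bar b+\varepsilon\bar q)(Y)\,ds+\delta(2\Theta)^{1/2}(Y)\,dW$. For $s\le1$, the derivatives of $Y_s$ in the starting point have moments bounded uniformly in $\varepsilon$. This gives the first bound for $s\le1$.

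For $s\ge1$, consider $(r,z)\mapsto Q_{s-r}g(\phi_r(x)+\delta z)$ on $[0,1]\times\{|z|<1\}$. It solves a backward parabolic equation with diffusion matrix $\Theta(\phi_r+\delta z)$ and drift
$$\delta^{-1}\big(\bar b(\phi_r+\delta z)-\bar b(\phi_r)\big)+\delta\bar q(\phi_r+\delta z).$$
These coefficients are smooth uniformly in $x$ and $\varepsilon$. Interior estimates give $\delta^k|\nabla^kQ_sg(x)|\le C_k\|g\|_\infty$.

The Bismut–Elworthy–Li formula [6] states that
$$\delta\,\xi\cdot\nabla Q_1\psi(x)=\mathbb E_x\Big[\psi(Y_1)\int_0^1(2\Theta)^{-1/2}(Y_r)\,(\nabla_xY_r)\xi\cdot dW_r\Big].$$
The stochastic integral has mean zero and variance at most $C|\xi|^2$. Take $\psi=Q_{s-1}g$ and use $\operatorname{Var}_x\psi(Y_1)\le\operatorname{Var}_xg(Y_s)$ to get (8). ∎

## 3. Expansion in the moving frame

Fix $x_0$ and $\tau\ge1$. Constants below do not depend on $x_0$, $\tau$ or $\varepsilon$. Write $\phi_s=\phi_s(x_0)$, and identify functions of $(s,x)$ with functions of $(s,z)$ through
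$$x=\phi_s+\delta z .$$
In the new variables, $\partial_s+\mathcal M$ becomes
$$\partial_s+\frac{\bar b(\phi_s+\delta z)-\bar b(\phi_s)}\delta\cdot\nabla_z+\sum_{j=2}^4\sum_{1\le|\alpha|\le j}\delta^{2j-2-|\alpha|}k_{j,\alpha}(\phi_s+\delta z)\,\partial_z^\alpha.\tag{9}$$
In the original variables $\mathcal T$ commutes with $\partial_s$, so
$$(\partial_s+\mathcal L)\mathcal Tw=\mathcal T(\partial_s+\mathcal M)w+(\mathcal L\mathcal T-\mathcal T\mathcal M)w.\tag{10}$$
For fixed $\varepsilon$, $X_s$ has all moments, locally uniformly in $s$. Dynkin's formula therefore applies to the functions of polynomial growth used below.

**Moments.** Let $V=(1+|z|^2)^p$. For small $\varepsilon$ we have $\frac12V\le\mathcal TV\le2V$. By (9), $(\partial_s+\mathcal M)V$ and its $z$-derivatives are $O(V)$. Lemma 5 and (10) then give $(\partial_s+\mathcal L)\mathcal TV\le C_p\mathcal TV$. Hence
$$\mathbb E_{x_0}\big(1+|X_s-\phi_s|^2/\delta^2\big)^p\le C_pe^{C_ps}.\tag{11}$$

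The next statement is an Edgeworth expansion. Its main point is that the constant in (14) does not depend on $\tau$.

**Proposition 7.** There is a fixed integer $K\ge8$ with the following property. For each $x_0,\tau,\varepsilon$ there are a nondegenerate centred Gaussian vector $G$ and polynomials $H_1,H_2,\bar H_1,\bar H_2$ in $G$. They have bounded degree, mean zero, and $L^2$ norm at most $Ce^{C\tau}$. For every $g$, with $h(z)=g(\phi_\tau+\delta z)$,
$$P_\tau\mathcal Tg(x_0)=\mathbb E\big[h(G)(1+\delta H_1+\delta^2H_2)\big]+O(\delta^3e^{C\tau}\|g\|_K),\tag{12}$$
$$Q_\tau g(x_0)=\mathbb E\big[h(G)(1+\delta\bar H_1+\delta^2\bar H_2)\big]+O(\delta^3e^{C\tau}\|g\|_K).\tag{13}$$
Moreover,
$$\|H_1-\bar H_1\|_{L^2}\le C.\tag{14}$$

*Proof.* Call a differential operator in $z$ *tame* if it has bounded order, annihilates constants, and its coefficients are polynomials of bounded degree with coefficients $O(e^{C\tau})$. Sums and products of tame operators are tame. So are integrals of uniformly tame families over subintervals of $[0,\tau]$.

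*Step 1: the Gaussian propagator.* Taylor expansion writes (9) as
$$\partial_s+B_0+\delta B_1+\delta^2B_2+\delta^3B_3,\qquad B_0=(D\bar b(\phi_s)z)\cdot\nabla_z+\Theta(\phi_s):\nabla_z^2 .$$
Here $B_1(s)$ and $B_2(s)$ are tame. The operator $B_3$ has order at most four, and its coefficients and their $z$-derivatives are $O((1+|z|)^4)$. The operators $M_3$ and $M_4$ do not contribute to $B_0$. Their only contribution to $B_1$ is
$$\sum_{|\alpha|=3}k_{3,\alpha}(\phi_s)\,\partial_z^\alpha.\tag{15}$$

Define
$$\partial_sF_s=-F_s\,D\bar b(\phi_s),\quad F_\tau=I,\qquad\Sigma_s=2\int_s^\tau F_r\Theta(\phi_r)F_r^{\mathsf T}\,dr .$$
Let $S_sh(z)=\mathbb E\,h(F_sz+G_s)$, where $G_s\sim N(0,\Sigma_s)$. Then $(\partial_s+B_0)S_sh=0$ and $S_\tau=I$. Differentiation and Gaussian integration by parts give
$$\nabla S_sh=S_s(F_s^{\mathsf T}\nabla h),\qquad z\,S_sh=S_s\big(F_s^{-1}(z-\Sigma_s\nabla)h\big).\tag{16}$$
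The matrices $F_s^{\pm1}$ and $\Sigma_s$ are $O(e^{C\tau})$. So for each tame $B$, (16) yields a tame $\hat B$ with $BS_s=S_s\hat B$.

*Step 2: the ansatz.* Put
$$D_1(s)=\int_s^\tau\hat B_1(r)\,dr,\qquad D_2(s)=\int_s^\tau\big(\hat B_2(r)+\hat B_1(r)D_1(r)\big)\,dr,$$
$$w(s)=S_s\big(1+\delta D_1(s)+\delta^2D_2(s)\big)h .$$
Then $w(\tau)=h$. Applying (9) to $w$ gives
$$\delta^3\big(B_1S_sD_2h+B_2S_s(D_1+\delta D_2)h+B_3w\big).$$
For suitable fixed $K$ and $p$, the bracket and its first four $z$-derivatives are bounded by $Ce^{C\tau}(1+|z|)^p\|g\|_K$. So are $w$ and its first eight $z$-derivatives. Dynkin's formula, (10), Lemma 5 and (11) now give
$$P_\tau\mathcal Tg(x_0)=(\mathcal Tw(0))(x_0)+O(\delta^3e^{C\tau}\|g\|_K).$$

At the point $x_0$, which is $z=0$, the operator $\mathcal T$ acts as $1+\delta\chi_0\cdot\nabla_z+\delta^2R$. Here $\chi_0=\chi(x_0,x_0/\varepsilon)$, and $R$ has bounded constant coefficients and no zero-order term. Put $G=G_0$. By (16),
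$$(\mathcal Tw(0))(x_0)=\mathbb E\big[\big((1+\delta D'+\delta^2D'')h\big)(G)\big],\qquad D'=D_1(0)+(F_0\chi_0)\cdot\nabla_z,$$
with $D''$ tame.

The interval $[\tau-1,\tau]$ alone gives $\Sigma_0\ge cI$. So tame operators remain tame in the coordinates $\eta=\Sigma_0^{-1/2}z$, in which $G$ is standard. Gaussian integration by parts gives (12). The $H_i$ have mean zero because $D'1=D''1=0$.

The same argument, including (11), applies with $\mathcal T=I$ and with both $\mathcal L$ and $\mathcal M$ replaced by $\bar{\mathcal L}$. It gives (13) with the same $G$.

*Step 3: the uniform bound.* Let $\bar D'$ be the analogue of $D'$ for $\bar{\mathcal L}$, and put $\Gamma_s=\Sigma_0^{-1/2}F_s$. By (15) and (16),
$$D'-\bar D'=(\Gamma_0\chi_0)\cdot\nabla_\eta+\int_0^\tau\sum_{|\alpha|=3}k_{3,\alpha}(\phi_s)\,(\Gamma_s^{\mathsf T}\nabla_\eta)^\alpha\,ds.\tag{17}$$
The definition of $\Sigma_0$ says that
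$$2\int_0^\tau\Gamma_s\Theta(\phi_s)\Gamma_s^{\mathsf T}\,ds=I .$$
Taking traces gives $\int_0^\tau|\Gamma_s|^2ds\le C$. Since $|\partial_s\Gamma_s|\le C|\Gamma_s|$, the values of $|\Gamma_s|$ on any unit interval are comparable. As $\tau\ge1$, it follows that $\sup_s|\Gamma_s|\le C$, and then $\int_0^\tau|\Gamma_s|^3ds\le C$.

Thus (17) has constant coefficients bounded independently of $\tau$. Consequently $H_1-\bar H_1$ is a combination, with bounded coefficients, of Hermite polynomials of degrees one and three. This proves (14). ∎

## 4. Proof of Theorem 1

**Proposition 8.** There is $\kappa>0$ such that, for $1\le\tau\le\kappa\ell$, $\|g\|_K\le1$ and all $x_0$,
$$|P_\tau\mathcal Tg-\mathcal TQ_\tau g|(x_0)\le C\delta\big(\operatorname{Var}_{x_0}\mathcal Tg(X_\tau)\big)^{1/2}+C\delta^2 .$$

*Proof.* Choose $\kappa$ so that the factors $e^{C\tau}$ in Proposition 7 are at most $\delta^{-1/2}$. The remainders in (12) and (13) are then $O(\delta^2)$.

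Put $\Psi=\delta H_1+\delta^2H_2$ and $\bar\Psi=\delta\bar H_1+\delta^2\bar H_2$. On polynomials of bounded degree in a standard Gaussian vector, the $L^2$ and $L^4$ norms are equivalent. Together with (14), this gives
$$\|\Psi\|_{L^4}+\|\bar\Psi\|_{L^4}\le C\delta^{1/2},\qquad\|\Psi-\bar\Psi\|_{L^2}\le C\delta .$$
Let $m$ and $\sigma^2$ be the mean and variance of $h(G)$. Since $\Psi$ and $\bar\Psi$ are centred, at $x_0$ we have
$$|P_\tau\mathcal Tg-Q_\tau g|\le C\delta\sigma+C\delta^2,\qquad|P_\tau\mathcal Tg-m|\le C\delta^{1/2}\sigma+C\delta^2.\tag{18}$$

Apply (12) and (13) also to $g_2=(g-m)^2$, which satisfies $\|g_2\|_K\le C$. The inequality $|\Psi|\le\frac12+8\Psi^4$ gives
$$\mathbb E\big[(h(G)-m)^2|\Psi|\big]\le\tfrac12\sigma^2+C\delta^2,$$
and the same holds for $\bar\Psi$. Therefore, at $x_0$,
$$P_\tau\mathcal Tg_2\ge\tfrac12\sigma^2-C\delta^2,\qquad Q_\tau g_2\le\tfrac32\sigma^2+C\delta^2.\tag{19}$$
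Since $\operatorname{Var}_{x_0}g(Y_\tau)\le Q_\tau g_2(x_0)$, Lemma 6 and (6) give
$$|\mathcal TQ_\tau g-Q_\tau g|(x_0)\le C\delta\sigma+C\delta^2.\tag{20}$$

It remains to bound $\sigma$. By (6),
$$\mathcal Tg_2\le g_2+C\delta|g-m|+C\delta^2\le4(\mathcal Tg-m)^2+C\delta^2 .$$
Combining this with (18) and (19),
$$\tfrac12\sigma^2\le4\operatorname{Var}_{x_0}\mathcal Tg(X_\tau)+C\delta\sigma^2+C\delta^2 .$$
For small $\varepsilon$ we get $\sigma^2\le C\operatorname{Var}_{x_0}\mathcal Tg(X_\tau)+C\delta^2$. Insert this in (18) and (20). ∎

*Proof of Theorem 1.* Mollify $f$ at scale $\delta$. Both semigroups are contractions in $L^\infty$, so this costs the last term in the theorem. The mollified function has $\|\cdot\|_K$ norm at most $C\|f\|_\infty$. By Lemma 6 and homogeneity, we may assume that $\|Q_rf\|_K\le1$ for all $r\geq0$. We may also assume $t\le\ell$, since otherwise the bound is trivial.

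Let $s=t/\varepsilon$. By (6), it suffices to prove
$$\|P_s\mathcal Tf-\mathcal TQ_sf\|_\infty\le C\big(\delta+\sqrt{t/\ell}\big).\tag{21}$$
Lemma 5 and the bound $\|(\mathcal M-\bar{\mathcal L})g\|_4\le C\delta\|g\|_8$ give $\|(\mathcal L\mathcal T-\mathcal T\bar{\mathcal L})g\|_\infty\le C\delta\|g\|_8$. For $s\le1$, (21) follows from Duhamel's formula.

For $s>1$, put $N=\lceil s/(\kappa\ell)\rceil$ and $\tau=s/N\in[1,\kappa\ell]$. Start $X$ at any point and set
$$Z_n=(\mathcal TQ_{(N-n)\tau}f)(X_{n\tau}),$$
$$\Delta_n=\mathbb E[Z_{n+1}\mid X_{n\tau}]-Z_n,\qquad \mathcal V_n=\operatorname{Var}(Z_{n+1}\mid X_{n\tau}).$$
Then $|Z_n|\le C$, and Proposition 8 gives $|\Delta_n|\le C\delta\sqrt{\mathcal V_n}+C\delta^2$. Also
$$\mathbb E\mathcal V_n=\mathbb EZ_{n+1}^2-\mathbb E(Z_n+\Delta_n)^2\le\mathbb EZ_{n+1}^2-\mathbb EZ_n^2+C\,\mathbb E|\Delta_n|.$$
Let $\Lambda=\sum_{n<N}\mathbb E|\Delta_n|$. Summing gives $\sum_{n<N}\mathbb E\mathcal V_n\le C(1+\Lambda)$. By Cauchy–Schwarz,
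$$\Lambda\le C\sqrt{\varepsilon N(1+\Lambda)}+C\varepsilon N .$$
Hence $\Lambda\le C(\sqrt{\varepsilon N}+\varepsilon N)$. Finally, $|\mathbb EZ_N-Z_0|\le\Lambda$ and $\varepsilon N\le\varepsilon+t/(\kappa\ell)\le C$. This proves (21). ∎

## 5. Proof of Theorem 2

The example repeatedly places the particle at an unstable equilibrium and records the side to which it falls. As in noisy heteroclinic networks [2], the noise decides the outcome. For the effective diffusion the two sides are symmetric. The microstructure skews the noise and biases each decision by an amount of order $\sqrt\varepsilon$.

### 5.1 The coefficients

Let $\psi$ be smooth, odd and nondecreasing, with $\psi(r)=r$ on $[0,\frac12]$ and $\psi=1$ on $[1,\infty)$. Let $h(y)=\cos y-\cos2y$. For a large constant $k_0$, put
$$k_n=k_0+10\log(n+1),\qquad r_0=0,\qquad r_{n+1}=r_n+9k_n .$$
Choose $\lambda,\rho\in C_b^\infty(\mathbb R)$ vanishing on $(-\infty,0]$, with $|\lambda|\le1$ and $0\le\rho\le1$, such that for $0\le r\le9k_n$:

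- $\lambda(r_n+r)=-1$ on $[1,6k_n-1]$, and $\lambda(r_n+r)=1$ on $[6k_n+1,9k_n-1]$;
- $\rho(r_n+r)=1$ on $[8k_n+1,8k_n+4]$, and $\rho(r_n+r)=0$ outside $[8k_n,8k_n+5]$.

Take
$$b(x,y)=\big(1,\ 0,\ \lambda(x_1)\psi(x_3)+h(y_2),\ \rho(x_1)\psi(x_3)\big),\qquad f(x)=\psi(x_4).$$

For a function $p$ on the circle, let $Rp$ be the mean-zero solution of $\frac12(Rp)''=\langle p\rangle-p$. Since $\nabla_y\cdot b=0$, the invariant measure is uniform. One finds
$$\chi=(Rh)(y_2)\,e_3,\qquad\bar q=0,\qquad\Theta=\operatorname{diag}(\tfrac12,\tfrac12,\tfrac74,\tfrac12),\qquad\bar b=b-h(y_2)e_3 .$$
So $\bar L^\varepsilon$ is invariant under $(x_3,x_4)\mapsto(-x_3,-x_4)$, and $\bar u^\varepsilon(t,0)=0$.

Start the true process at $0$. Then $X^1_s=s+\delta W^1_s$ and $y_s:=X_s^2/\varepsilon=W_s^2/\delta$, while
$$dX^3=\lambda(X^1)\psi(X^3)\,ds+d\Xi,\qquad\Xi_s=\int_0^sh(y_r)\,dr+\delta W_s^3,$$
$$dX^4=\rho(X^1)\psi(X^3)\,ds+\delta\,dW^4 .$$

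By Itô's formula for $\varepsilon(Rh)(y_s)$, the process $\Xi$ is within $O(\varepsilon)$ of a martingale whose bracket grows at rate $O(\varepsilon)$. By the exponential martingale inequality, each of the following events has probability $1-O(\varepsilon)$.

- $\Omega_1$: $\delta W^1$ oscillates by at most $1$ on every subinterval of $[0,\varepsilon^{-2}]$ of length $\ell^2$.
- $\Omega_2$: $\Xi$ oscillates by at most $\varepsilon^{1/3}$ on every such subinterval.

From now on we condition on a path of $W^1$ in $\Omega_1$. This does not change the law of $(W^2,W^3,W^4)$, and all bounds are uniform in the path.

### 5.2 One cycle

*Cycle $n$* is the interval between the hitting times of $r_n$ and $r_{n+1}$ by $X^1$. All cycles that meet $[0,t/\varepsilon]$ have $k_n\le C\ell$. Within such a cycle, write $k=k_n$ and measure time from its beginning. Then:

- the cycle has length in $[9k-1,9k+1]$;
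- $\lambda(X^1)=-1$ on $[2,6k-2]$, and $\lambda(X^1)=1$ on $[6k+2,9k-2]$;
- $\rho(X^1)$ vanishes outside $[8k-1,8k+6]$, and its integral $\varrho_n$ over the cycle lies in $[1,7]$.

On $[5k,7k]$ define
$$w(s)=\exp\Big(-\int_{6k}^s\lambda(X^1_r)\,dr\Big)\asymp e^{-|s-6k|},\qquad\zeta_n=\delta^{-1}\int_{5k}^{7k}w\,d\Xi .$$
Put $\sigma_n=1$ if $\zeta_n\ge\varepsilon$, and $\sigma_n=-1$ otherwise. Let $n_0=\lceil\varepsilon^{-1/5}\rceil$.

**Lemma 9.** On $\Omega_2$, the drift of $X^4$ integrates to at least $\varrho_n\sigma_n$ over each such cycle with $n\ge n_0$.

*Proof.* Within a cycle, $U=X^3-(\Xi-\Xi_0)$ satisfies $U'=\lambda\psi(U+O(\varepsilon^{1/3}))$. Suppose that $|X^3|\le4k$ at the beginning of the cycle.

While $\lambda=-1$, $|U|$ decreases at unit speed when $|U|\ge2$, and at speed at least $10^{-3}/2$ when $|U|\ge10^{-3}$. For large $k_0$, it follows that $|U|\le10^{-3}$ on $[5k,6k-2]$. Gronwall's inequality then gives $|X^3|<\frac14$ on $[5k,6k+2]$. At the end of the cycle, $|X^3|\le3k+1\le4k_{n+1}$. By induction, these bounds hold in every cycle.

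Let $\hat X$ solve $d\hat X=\lambda\hat X\,ds+d\Xi$ with $\hat X_{5k}=X^3_{5k}$. The two processes agree until they reach $\pm\frac12$, which can only happen after time $6k+2$. Suppose it happens by time $7k$. Since $\lambda=1$, both processes then keep their sign until time $9k-2$, and $|U|$ grows at speed at least $\frac14$. So $\psi(X^3)$ equals that sign on $[8k-1,8k+6]$.

Now
$$w(7k)\hat X_{7k}=w(5k)\hat X_{5k}+\delta\zeta_n .$$
For $n\ge n_0$ we have $e^{-k}\le\varepsilon^2$. Hence $\zeta_n\ge\varepsilon$ forces $\hat X_{7k}>1$, and the drift integrates to $\varrho_n$. In all cases it integrates to at least $-\varrho_n$. ∎

**Lemma 10.** Conditionally on the past up to the beginning of cycle $n$, $\ \mathbb P(\sigma_n=1)\ge\frac12+c\delta$.

*Proof.* Up to a total variation error $O(e^{-1/\varepsilon})$, we may take $y_{5k}$ to be uniform on the circle. Put $\xi_s=\delta^{-1}\int_{5k}^sw(r)h(y_r)\,dr$. For $\theta\in\mathbb R$ and a smooth function $p$ on the circle, put
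$$m_p(s)=\mathbb E\big[p(y_s)e^{i\theta\xi_s}\big],\qquad\beta=i\delta\theta w .$$
Itô's formula gives
$$\varepsilon m_p'=m_{p''/2}+\beta\,m_{hp}.\tag{22}$$

Let $p_1=h$, $p_{j+1}=hRp_j$ and $\gamma_j=\langle p_j\rangle$. Since $Rh=2\cos y-\frac12\cos2y$ and $R$ is symmetric,
$$\gamma_1=0,\qquad\gamma_2=\tfrac54,\qquad\gamma_3=\langle h(Rh)^2\rangle=-\tfrac32 .$$
Equation (22) with $p=\cos y$ and $p=\cos2y$ shows that $|m_{Rh}|\le C\delta|\theta|$.

Write $m_{\mathbf 1}$ for the case $p\equiv1$, and set $\nu=m_{\mathbf 1}+\sum_{j=1}^3\beta^jm_{Rp_j}$. Then $\nu(5k)=1$ and $|\nu-m_{\mathbf 1}|\le C\varepsilon\theta^2(1+|\theta|)w$. By (22) and $|w'|\le w$,
$$\begin{aligned}\nu'&=\varepsilon^{-1}\big((\gamma_2\beta^2+\gamma_3\beta^3)m_{\mathbf 1}+\beta^4m_{p_4}\big)+\sum_{j=1}^3(\beta^j)'m_{Rp_j}\\&=\big(-\tfrac54\theta^2w^2+\tfrac32i\delta\theta^3w^3\big)\nu+O\big(\varepsilon\theta^2(1+\theta^4)w\big).\end{aligned}$$
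Let $I_j=\int_{5k}^{7k}w^j\asymp1$. The coefficient of $\nu$ has nonpositive real part, so
$$\mathbb Ee^{i\theta\xi_{7k}}=\exp\big(-\tfrac54I_2\theta^2+\tfrac32i\delta I_3\theta^3\big)+O\big(\varepsilon\theta^2(1+\theta^4)\big).$$

The variable $\zeta_n$ is the sum of $\xi_{7k}$ and an independent $N(0,I_2)$ variable. Fourier inversion gives
$$\mathbb P(\zeta_n>0)-\frac12=\frac1\pi\int_0^\infty\frac{\operatorname{Im}\mathbb Ee^{i\theta\zeta_n}}\theta\,d\theta=\frac{3\delta I_3}{2\pi}\int_0^\infty\theta^2e^{-7I_2\theta^2/4}\,d\theta+O(\varepsilon).$$
Finally, $\zeta_n$ has a bounded density, so $\mathbb P(0<\zeta_n<\varepsilon)=O(\varepsilon)$. ∎

### 5.3 Conclusion

Let $\mathcal I$ be the set of cycles $n\ge n_0$ completed by time $t/\varepsilon$. These cycles have length $\asymp\ell$, and the earlier ones take total time $O(\varepsilon^{-1/5}\ell)$. So $N=|\mathcal I|\asymp t/(\varepsilon\ell)$.

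The term $\delta W^4_{t/\varepsilon}$ has variance $t\le\ell$. By Lemma 9, outside an event of probability $O(\varepsilon)$,
$$X^4_{t/\varepsilon}\ge\sum_{n\in\mathcal I}\varrho_n\sigma_n-C\varepsilon^{-1/5}.$$

By Lemma 10, the sequence $(\sigma_n)$ stochastically dominates independent signs $\sigma_n'$ with mean $2c\delta$. The weights $\varrho_n\in[1,7]$ are deterministic given $W^1$. Hence $\sum\varrho_n\sigma'_n$ has mean $\asymp\delta N$ and variance $\asymp N$. Since $\varepsilon N\le C$, the Berry–Esseen theorem gives
$$\mathbb P(X^4_{t/\varepsilon}\ge1)\ge\tfrac12+c\sqrt{\varepsilon N}-C\varepsilon^{-1/5}N^{-1/2}-C\varepsilon\ge\tfrac12+c'\sqrt{t/\ell}.$$
The last step uses $\varepsilon^{-1/5}N^{-1/2}\le C\varepsilon^{3/10}\ell^{1/2}$ and $t\ge1$.

Removing the conditioning on $W^1$ costs $O(\varepsilon)$. Since $u^\varepsilon(t,0)\ge2\,\mathbb P(X^4_{t/\varepsilon}\ge1)-1$, Theorem 2 follows. ∎

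## 6. Proof of Theorem 3

In this section $\|\cdot\|$ is the $L^2$ norm and $\bar u=\bar u^\varepsilon$. For the operator (3),
$$A_1U=\nabla_x\cdot(a\nabla_yU+vU)+\nabla_y\cdot(a\nabla_xU),\qquad A_2U=\nabla_x\cdot(a\nabla_xU).$$
Hence $M_2=\nabla\cdot(\bar a\nabla)$, and the symmetric part of $\bar a$ is $\Theta$. The fields $\bar b$ and $v(x,x/\varepsilon)$ are divergence free, so both evolutions are $L^2$ contractions.

### Part (a)

Let $\|f\|_{H^1}\le1$. Mollifying at scale $\delta$ costs $O(\delta)$ and gives $\delta^k\|\nabla^kf\|\le C_k$.

Differentiate (2) $k$ times. The top-order transport term drops out of the energy identity, so
$$\frac d{dt}\|\nabla^k\bar u\|^2+c\|\nabla^{k+1}\bar u\|^2\le\frac{C_k}\varepsilon\sum_{j=1}^k\|\nabla^j\bar u\|^2 .$$
Induction on $k\ge0$ gives
$$\varepsilon^k\Big(\sup_t\|\nabla^k\bar u\|^2+\int_0^\infty\|\nabla^{k+1}\bar u\|^2dt\Big)\le C_k.\tag{23}$$
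In particular, $\sup_t\|\mathcal T\bar u-\bar u\|\le C\delta$.

By (7) and the definition of $\mathcal M$,
$$(L^\varepsilon-\partial_t)\mathcal T\bar u=\varepsilon M_3\bar u+r .$$
Here $r$ is a finite sum of terms $\varepsilon^{j-2}\cdot(\text{bounded function})\cdot\partial^\alpha\bar u$, with $1\le|\alpha|\le j$ and $4\le j\le8$. By (23), $\|r\|_{L^2_tL^2_x}\le C\delta$. The coefficients of $M_3$ do not oscillate, so
$$\|\varepsilon M_3\bar u\|_{L^2_tH^{-1}_x}\le C\varepsilon\|\nabla\bar u\|_{L^2_tH^1_x}\le C\delta .$$
The energy inequality for $u^\varepsilon-\mathcal T\bar u$ and Gronwall's lemma prove (a).

### Part (b)

For equations without microstructure, the role of the $H^1$ eigenfunctions of the flow was found by Constantin, Kiselev, Ryzhik and Zlatoš [4]; see also [7, 13]. We give a direct proof of the averaging statement we need.

Let $U_sg=g\circ\phi_s$, which is a unitary group, and put $e^\varepsilon(t)=\bar u(t)-U_{t/\varepsilon}u^0(t)$. By (a) and density, $u^\varepsilon-\bar u\to0$ in $L^\infty(0,T;L^2)$ for every $f\in L^2$. So it suffices to treat $e^\varepsilon$. The family $\bar u$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Let $H_*$ be the closed span of the $V_\omega$ in $L^2$.

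*Step 1: directions in $H_*$.* The function $w^\varepsilon=e^{-i\omega t/\varepsilon}\bar u$ satisfies
$$\varepsilon\big(\partial_tw^\varepsilon-\nabla\cdot(\bar a\nabla w^\varepsilon)\big)=(\bar b\cdot\nabla-i\omega)w^\varepsilon .$$
So each of its weak limits in $L^2(0,T;H^1)$ takes values in $V_\omega$. For $g\in V_\omega$,
$$(w^\varepsilon(t),g)+\int_0^t(\bar a\nabla w^\varepsilon,\nabla g)\,dt'=(f,g).$$
By uniqueness in (4), the weak limit is $u_\omega$. The same identity then shows that $(w^\varepsilon(t),g)\to(u_\omega(t),g)$ for every $t$. Hence $(e^\varepsilon(t),g)\to0$ for all $t$ and all $g\in H_*$.

*Step 2: directions orthogonal to $H_*$.* Define
$$\mathcal K^\varepsilon g=\int_0^T(g,\bar u(t))\,\bar u(t)\,dt .$$
These operators are nonnegative, have trace at most $T\|f\|^2$, and are uniformly bounded from $L^2$ to $H^1$. Any weak operator limit point $\mathcal K$ has the same properties. In particular, it is compact.

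For $g\in H^1$ and fixed $s>0$,
$$(\bar u(t+\varepsilon s),U_sg)-(\bar u(t),g)=-\int_0^{\varepsilon s}\big(\bar a\nabla\bar u(t+r),\nabla U_{r/\varepsilon}g\big)\,dr=O(\sqrt\varepsilon),$$
uniformly in $t$. Therefore $(\mathcal KU_sg,U_sg)=(\mathcal Kg,g)$, and $\mathcal K$ commutes with $U_s$.

Each eigenspace of $\mathcal K$ with nonzero eigenvalue is thus a finite-dimensional $U$-invariant subspace of $H^1$. Such a subspace is spanned by elements of the spaces $V_\omega$. It follows that $\mathcal Kg=0$ for $g\perp H_*$. Since this holds for every limit point, $\int_0^T|(\bar u,g)|^2dt\to0$ for such $g$.

As $U_{t/\varepsilon}u^0(t)\in H_*$, Steps 1 and 2 give
$$\int_0^T|(e^\varepsilon(t),g)|^2\,dt\to0\qquad\text{for every }g\in L^2.\tag{24}$$

*Step 3: strong convergence.* Truncate the orthogonal sum $U_{t/\varepsilon}u^0=\sum_\omega e^{i\omega t/\varepsilon}u_\omega$. This shows that $e^\varepsilon$ is bounded in $L^2(0,T;H^1)$, up to an error that is arbitrarily small in $L^2(0,T;L^2)$ uniformly in $\varepsilon$.

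Expand $e^\varepsilon$ in the Neumann eigenfunctions of the ball $\{|x|<R\}$. The tails of the expansion are therefore uniformly small. Each coefficient tends to zero in $L^2(0,T)$ by (24). This proves (b).

### Part (c)

By density, assume that $f$ is also bounded. Let $E_n=\{x:\sup_s|\phi_s(x)|<n\}$. The flow preserves Lebesgue measure, so (b) gives the required convergence on $(0,T)\times E_n$. The measure of $\{|x|<R\}\setminus E_n$ tends to zero as $n\to\infty$. Since $|u^\varepsilon|\le\|f\|_\infty$ and $u^0$ is a fixed $L^2$ function, the contribution of that set tends to zero uniformly in $\varepsilon$. ∎

## References

1. G. Allaire, R. Orive, *Homogenization of periodic non self-adjoint problems with large drift and potential*, ESAIM Control Optim. Calc. Var. 13 (2007), 735–749.
2. Y. Bakhtin, *Noisy heteroclinic networks*, Probab. Theory Related Fields 150 (2011), 1–42.
3. A. Bensoussan, J.-L. Lions, G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.
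4. P. Constantin, A. Kiselev, L. Ryzhik, A. Zlatoš, *Diffusion and mixing in fluid flow*, Ann. of Math. 168 (2008), 643–674.
5. P. Donato, A. Piatnitski, *Averaging of nonstationary parabolic operators with large lower order terms*, in Multi Scale Problems and Asymptotic Analysis, Gakkōtosho, 2006, 153–165.
6. K. D. Elworthy, X.-M. Li, *Formulae for the derivatives of heat semigroups*, J. Funct. Anal. 125 (1994), 252–286.
7. B. Franke, S.-J. Sheu, *A generic approach to homogenization of a diffusion driven by growing incompressible drift*, arXiv:2405.08369.
8. T. Holding, H. Hutridurga, J. Rauch, *Convergence along mean flows*, SIAM J. Math. Anal. 49 (2017); arXiv:1603.00424.
9. P.-E. Jabin, A. Tzavaras, *Kinetic decomposition for periodic homogenization problems*, SIAM J. Math. Anal. 41 (2009).
10. A. Piatnitski, E. Zhizhina, *Homogenization of biased convolution type operators*, Asymptot. Anal. 115 (2019).
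11. A. Piatnitski, E. Zhizhina, *Homogenization of parabolic problems for non-local convolution type operators under non-diffusive scaling of coefficients*, arXiv preprint, June 2025.
12. K. Spiliopoulos, *Fluctuation analysis and short time asymptotics for multiple scales diffusion processes*, arXiv:1306.1499.
13. A. Zlatoš, *Diffusion in fluid flow: dissipation enhancement by flows in 2D*, arXiv:math/0701123.
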